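\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\tr}{{\rm tr}}
\numberwithin{equation}{section}

\title{Three Massive Families and a Quark--Lepton Sum Rule\\ from D-branes on the $dP_3$ Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the anomaly-free D3 brane quivers, in all Seiberg dual phases of all del Pezzo singularities, that have a $U(3)$ colour node, a $U(2)$ weak node, three families, no exotics and full-rank Yukawa couplings. The unique minimal solution is the fourth toric phase of $dP_3$, with gauge group $U(3)\times U(1)\times U(2)_L\times U(2)_R^3$. After adding three non-chiral flavour branes, the model has (i) an exactly F- and D-flat breaking to the Standard Model group with massless hypercharge, (ii) three families and six Higgs pairs as its only charged matter, and (iii) tree-level masses for all three families. The undeformed superpotential implies a sum rule whose hierarchical limit is $m_dm_s/m_b^2=m_em_\mu/m_\tau^2$. This relation holds to $8\%$ at the weak scale and within about $4\%$ at the GUT scale. We prove that, around the observed values, it is the only constraint on the nine charged fermion masses and the CKM matrix. A seesaw example reproduces the measured neutrino parameters. The Higgs vevs and the non-perturbative mass terms are inputs, and gauge coupling unification is not predicted.
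\end{abstract}

\section{Introduction}

A string construction of the Standard Model has to get the couplings right as well as the particle content. D-branes at singularities are a good place to attempt both, since the local geometry fixes the spectrum and the superpotential \cite{abqu}. The same rigidity makes such models easy to exclude. Before any question about the compactification arises, a local model should pass the following tests:
\begin{itemize}
\item It should have a supersymmetric vacuum with the Standard Model gauge group and a massless hypercharge boson.
\item Its charged matter should consist of three families and Higgs doublets.
\item All charged fermions should be massive, with different hierarchies for quarks and leptons.
\item It should accommodate the measured CKM and PMNS matrices.
\end{itemize}

The study of flavour in this setting began with the observation that $dP_0$ gives quark masses $(0,M,M)$ while $dP_1$ allows $(0,m,M)$ \cite{cmq}. The zero eigenvalue persists in the general toric constructions of \cite{kdmq}. The most complete model of quark and lepton flavour, and the starting point of this article, is the Pati--Salam model of Dolan, Krippendorf and Quevedo on the first toric phase of $dP_3$ \cite{dkq}. It produces the hierarchical pattern of the CKM matrix, but it has $m_u=m_d=m_e=0$ at tree level. Its leptonic angle $\theta_{13}$ is smaller than $|V_{ub}|$, whereas the measured value is $\sin\theta_{13}\simeq0.15$. It needs chiral D3--D7 matter to cancel anomalies, and its vacuum is F-flat only up to volume-suppressed terms.

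The first family can be given a mass by deforming the superpotential with a $B$-field \cite{wijnc} or through loops involving bulk effects \cite{bkmq}. Other work has concentrated on the spectrum and on global embeddings. There are Standard-like models without flavour branes on $dP_8$ \cite{vw,bmmvw}, and compact models with $dP_0$ singularities \cite{ckmqv,ckmqv2}. The classification of models without flavour branes was raised in \cite{ckmqv}. Orientifolds of $dP_5$ yield the MSSM quiver \cite{wij} and have been combined with moduli stabilisation \cite{cgqssv}. We are not aware of a fit of the fermion masses and mixings in any of these constructions.

In this article we show that the four tests can be passed together at the undeformed toric $dP_3$ singularity. The choice of Seiberg dual phase turns out to be as important as the choice of singularity. The Hodge index theorem singles out a phase in which each right-handed family has its own $SU(2)_R$. The quark mass matrices are then general matrices with zero diagonal. The lepton mass matrices follow from them by exchanging the two non-zero entries of each column.

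This exchange preserves the determinant and the norm of the matrix, and so it implies
\begin{equation}
\frac{m_d\,m_s\,m_b}{(m_d^2+m_s^2+m_b^2)^{3/2}}=\frac{m_e\,m_\mu\,m_\tau}{(m_e^2+m_\mu^2+m_\tau^2)^{3/2}}\,.
\label{sumrule}
\end{equation}
The hierarchical limit of (\ref{sumrule}) is a known relation. It follows from the Georgi--Jarlskog ansatz \cite{gj}, and it has been obtained from discrete and modular flavour symmetries \cite{mpsv,ckmv}, where it is called the golden relation. What is new is its origin in the superpotential of a singularity. We also prove a converse: any charged fermion spectrum near the observed one that obeys (\ref{sumrule}) is realised exactly, together with the CKM matrix.

As in \cite{dkq}, we work in the local model, take the K\"ahler metric to be family universal and treat the Higgs vevs as parameters. The Higgs and Majorana mass terms, which are attributed to instantons, are also inputs. The improvements have two costs. There are six Higgs pairs where \cite{dkq} has three, and the gauge couplings of the nodes are not equal.

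Section \ref{sec:ingredients} selects the quiver and collects the ingredients of the model. Section \ref{sec:sm} derives its vacuum, spectrum and flavour structure, and Section \ref{sec:scales} compares the scales involved. The longer derivations are given in the appendices.

\section{The Ingredients of the Construction}
\label{sec:ingredients}

\subsection{Choosing the singularity and its phase}

By a phase of a del Pezzo singularity we mean the quiver gauge theory of a geometric helix on the smooth del Pezzo surface \cite{bs}. This includes the toric and non-toric Seiberg duals. By \cite{nvdb} it includes every non-commutative crepant resolution of the singularity. We allow arbitrary ranks $N_a\geq0$ and do not orientifold the singularity. We impose the following conditions:
\begin{enumerate}
\item[(a)] Colour and $SU(2)_L$ come from a $U(3)$ node and a $U(2)$ node respectively. Hypercharge is a generator of the D3 gauge group that commutes with both.
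\item[(b)] At every node the incoming and outgoing D3--D3 arrows balance when weighted with the ranks, so that no chiral D3--D7 matter is needed.
\item[(c)] The D3--D3 matter decomposes into three families with right-handed neutrinos, Higgs doublets, and possibly further neutral singlets.
\item[(d)] For suitable Higgs vevs, the cubic superpotential gives rank three to the up, down, charged lepton and Dirac neutrino mass matrices.
\end{enumerate}
Condition (a) leaves out a Pati--Salam $U(4)$ node, for which the cubic couplings give $M_e=M_d$.

\begin{result}
\label{res:class}
In any phase of any del Pezzo singularity, conditions (a)--(d) imply that the gauge group is
\begin{equation}
U(3)_c\times U(1)_\ell\times U(2)_w\times\prod_{j=1}^{p}U(n_j)_{r_j}\,,\qquad \sum_j n_j=6\,,\qquad p\leq3\,.
\end{equation}
The arrows are as follows: three $c\to w$, three $\ell\to w$, and for each $j$ two $w\to r_j$, one $r_j\to c$ and one $r_j\to\ell$.
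\end{result}

The proof is in Appendix \ref{app:class}. It follows that no phase satisfies (a)--(d) with the Standard Model group extended by abelian factors alone. The smallest gauge group, and the only one with all $n_j\leq2$, has $(n_1,n_2,n_3)=(2,2,2)$. It requires six nodes, so it cannot occur before $dP_3$. We now show that it does occur there.

\subsection{The fourth toric phase of $dP_3$}

The $dP_3$ singularity has four toric phases \cite{bp,ffhh}. The fourth has eighteen fields, and its quiver is that of Result \ref{res:class} with $p=3$. Two regular D3 branes and one fractional brane give the ranks
\begin{equation}
(N_c,N_\ell,N_w,N_{r_1},N_{r_2},N_{r_3})=(3,1,2,2,2,2)\,.
\end{equation}
The fields are listed in Table \ref{tab:fields}. The superpotential is
\begin{equation}
W=\sum_{(i,j,k)}\left(Q_i\,H_{ij}\,Q^c_j+L_k\,H_{ij}\,L^c_j\right),
\label{W}
\end{equation}
where the sum runs over the six permutations of $(1,2,3)$. The sum rule depends on the relative signs in (\ref{W}), so we derive them from the geometry in Appendix \ref{app:W}.

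\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l}
Field & Arrow & Number & $SU(3)\times SU(2)_L\times U(1)_Y$ content\\ \hline\hline
$Q_i$ & $c\to w$ & 3 & $(3,2)_{1/6}$\\
$L_i$ & $\ell\to w$ & 3 & $(1,2)_{-1/2}$\\
$Q^c_j=(u^c_j,d^c_j)$ & $r_j\to c$ & 3 & $(\bar3,1)_{-2/3}+(\bar3,1)_{1/3}$\\
$L^c_j=(\nu^c_j,e^c_j)$ & $r_j\to\ell$ & 3 & $(1,1)_0+(1,1)_1$\\
$H_{ij}=(H^u_{ij},H^d_{ij})$, $i\neq j$ & $w\to r_j$ & 6 & $(1,2)_{1/2}+(1,2)_{-1/2}$\\ \hline
$q_j$ & $r_j\to 7_j$ & 3 & $(1,1)_{-1}+(1,1)_0$\\
$\tilde q_j$ & $7_j\to r_j$ & 3 & $(1,1)_{1}+(1,1)_0$
\end{tabular}
\caption{The D3--D3 and D3--D7 fields. An arrow $a\to b$ transforms as $(N_a,\bar N_b)$.}
\label{tab:fields}
\end{table}

\subsection{K\"ahler potential}
\label{sec:kahler}

Gauge invariance forbids kinetic mixing among the $Q^c_j$ and among the $L^c_j$. The toric $U(1)$ symmetries forbid it among parallel arrows, which carry different weights. The superpotential is also invariant under the group $S_3$ that permutes the three blown-up points. This group acts transitively on each row of Table \ref{tab:fields}.

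We choose a background that respects $S_3$, so that the nodes $r_j$ have equal couplings. The quadratic K\"ahler potential is then
\begin{equation}
K=\sum_i\left(Z_Q|Q_i|^2+Z_L|L_i|^2+Z_{Q^c}|Q^c_i|^2+Z_{L^c}|L^c_i|^2\right)+Z_H\sum_{i\neq j}|H_{ij}|^2\,.
\label{K}
\end{equation}
We assume no relation between the five coefficients. After canonical normalisation the six quark terms in (\ref{W}) have a common coupling $\lambda$. The six lepton terms have coupling $\kappa\lambda$, where $\kappa^2=Z_QZ_{Q^c}/(Z_LZ_{L^c})$. We neglect the breaking of these symmetries by the bulk.

\subsection{Anomalies and D7 branes}

The weighted arrow counts balance at every node. They read $6=6$ at $c$ and $\ell$, $9+3=12$ at $w$, and $4=3+1$ at each $r_j$. D7 branes are therefore needed only to supply the fields that break $SU(2)_R^3$.

A flavour brane can be associated with a path in the quiver, and it contributes one flavour at each end of the path \cite{fu}. We use closed paths. Let $f$ be a holomorphic function on the cone that vanishes at the tip, and let $P_{r_j}$ be the line bundle associated with the node $r_j$. The complex
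\begin{equation}
7_j:\qquad P_{r_j}\xrightarrow{\ f\ }P_{r_j}
\end{equation}
describes a D7 brane on the divisor $f=0$. The fractional branes $F_a$ satisfy ${\rm Ext}^*(P_b,F_a)=\delta_{ab}\mathbb{C}$, and $f$ acts on them as zero. Hence ${\rm Ext}^*(7_j,F_a)$ vanishes unless $a=r_j$, when it is one-dimensional in each of two adjacent degrees. This gives one vector-like pair $q_j,\tilde q_j$, with coupling
\begin{equation}
W_7\propto\sum_j\tilde q_j\,f\,q_j\,,
\label{W7}
\end{equation}
where $f$ is written as a sum of loops based at $r_j$. We take $f$ quadratic in the mesonic coordinates. Each loop then contains six D3--D3 fields, so (\ref{W7}) does not contribute to the Yukawa couplings.

\subsection{Massive and massless $U(1)$s}
\label{sec:u1}

Consider an abelian generator whose trace at the node $a$ is $t_a$. Its St\"uckelberg couplings are determined by the brane charge $\sum_at_a[F_a]$ \cite{bmmvw}. A D7 or D5 charge in this combination makes the gauge boson massive, unless the relevant cycle is trivial in the bulk. A pure D3 charge couples only to the four-dimensional RR two-form, which an O3/O7 projection removes.

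In a toric phase $\sum_a[F_a]$ is the charge of one D3 brane. A generator with equal traces at all nodes is therefore massless, whatever the homology of the bulk. This is the mechanism used for hypercharge in \cite{abqu}. As in \cite{dkq}, we take the two-cycles of $dP_3$ to be non-trivial in the bulk. The other five $U(1)$s are then massive and survive as perturbative global symmetries.

\subsection{Non-perturbative mass terms}
\label{sec:np}

Higgs masses $H^uH^d$ and Majorana masses $\nu^c\nu^c$ violate massive $U(1)$s. Operators of this kind can be generated by E3 instantons passing through the singularity \cite{iu}. Their coefficients depend on the compactification, and we treat them as free matrices, including their off-diagonal entries.

A $6\times6$ Higgs mass matrix of approximate rank five leaves one light pair. Its left and right null vectors, which can be arbitrary, fix the directions of the vevs of $H^u_{ij}$ and $H^d_{ij}$.

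\section{The Standard Model in the Fourth Phase of $dP_3$}
\label{sec:sm}

\subsection{Breaking to the Standard Model}

Set all FI terms and all D3--D3 vevs to zero, and take
\begin{equation}
\langle q_j\rangle=\begin{pmatrix}0\\ v\end{pmatrix},\qquad\langle\tilde q_j\rangle=\begin{pmatrix}0& v\end{pmatrix},\qquad j=1,2,3\,.
\label{vev}
\end{equation}
The D-term at $r_j$ is $q_jq_j^\dagger-\tilde q_j^\dagger\tilde q_j=0$, and the D7 D-terms cancel in the same way. Every term of $W+W_7$ contains at least three D3--D3 fields, so every first derivative vanishes. Thus (\ref{vev}) is an exact flat direction for all $v$.

The vacuum also survives if the position $\Phi_j$ of a D7 brane is dynamical. Its superpotential is $\Phi_j\tilde q_jq_j+W_{\rm bulk}(\Phi_j)$. The F-terms are then solved by $\Phi_j=0$ and $v^2=-W_{\rm bulk}'(0)$, which fixes the breaking scale.

The vevs leave $SU(3)\times SU(2)_L$ unbroken, together with
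\begin{equation}
Y=-\tfrac13\,{\bf 1}_c-{\bf 1}_\ell-\tfrac12\,{\bf 1}_w-\sum_j\begin{pmatrix}1&0\\0&0\end{pmatrix}_{r_j}.
\label{Y}
\end{equation}
This generator gives the charges in Table \ref{tab:fields}. It has no component on the D7 branes, and its trace is $-1$ at each of the six nodes. By Section \ref{sec:u1} it is massless.

In \cite{dkq} the D3--D7 vevs mix hypercharge with D7 gauge fields, which puts instanton Majorana masses in conflict with a massless hypercharge. That obstruction is absent here, since (\ref{Y}) is unaffected by masses for the D7 gauge fields.

\subsection{The spectrum at low energies}

Above the scale $v$ the massless gauge group is $SU(3)\times SU(2)_L\times SU(2)_R^3\times U(1)_{B-L}$. The vevs break nine generators. The corresponding vector multiplets absorb nine of the twelve components of $q_j$ and $\tilde q_j$, including all six charged ones. The remaining three are the neutral moduli $\tilde q_jq_j$.

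The other light fields are three families with right-handed neutrinos and six Higgs pairs. No coloured or fractionally charged exotics have to be removed by bulk dynamics.

\subsection{Fermion masses and mixing}

We write mass terms as $\bar f_LM_ff_R$ and define $h^{u,d}_{ij}=\lambda\langle H^{u,d}_{ij}\rangle^*$. The superpotential (\ref{W}) gives
\begin{equation}
M_u=M(h^u)\,,\quad M_d=M(h^d)\,,\quad M_D=\kappa\widetilde M(h^u)\,,\quad M_e=\kappa\widetilde M(h^d)\,,
\label{masses}
\end{equation}
where $M_D$ is the Dirac neutrino matrix and
\begin{equation}
M(h)=\begin{pmatrix}0&h_{12}&h_{13}\\ h_{21}&0&h_{23}\\ h_{31}&h_{32}&0\end{pmatrix},\qquad
\widetilde M(h)=\begin{pmatrix}0&h_{32}&h_{23}\\ h_{31}&0&h_{13}\\ h_{21}&h_{12}&0\end{pmatrix}.
\end{equation}
By inspection,
\begin{equation}
\det M=\det\widetilde M=h_{12}h_{23}h_{31}+h_{13}h_{32}h_{21}\,,\qquad
\tr\,MM^\dagger=\tr\,\widetilde M\widetilde M^\dagger\,.
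\label{identities}
\end{equation}
All four matrices have rank three for generic vevs.

It is instructive to compare this with \cite{kdmq,dkq}. The quark matrix there also has zero diagonal, but each Higgs field appears in two entries, and the two terms of the determinant cancel. Here the right-handed families start on different nodes, and the six entries are six different fields.

\subsubsection*{The sum rule}

For a triple of masses define
\begin{equation}
T=m_1^2+m_2^2+m_3^2\,,\qquad S=m_1^2m_2^2+m_1^2m_3^2+m_2^2m_3^2\,,\qquad D=m_1^2m_2^2m_3^2\,.
\end{equation}
Equation (\ref{identities}) gives $T_e=\kappa^2T_d$ and $D_e=\kappa^6D_d$. Eliminating $\kappa$ proves the following.

\begin{result}
\label{res:sum}
For all Higgs vevs and all coefficients in (\ref{K}), the tree-level masses obey $D_d/T_d^3=D_e/T_e^3$, which is the sum rule (\ref{sumrule}).
\end{result}

For the observed hierarchies this is the prediction
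\begin{equation}
R\equiv\frac{m_dm_s/m_b^2}{m_em_\mu/m_\tau^2}=0.995\,.
\end{equation}
While all six Higgs pairs are active, the running respects the symmetries of Section \ref{sec:kahler}. The prediction therefore applies at the scale where the heavy pairs decouple, up to threshold corrections.

Table \ref{tab:R} shows $R$ as obtained from the running Yukawa couplings of \cite{ahs}, with their 2024 inputs and no supersymmetric threshold corrections. The relation holds to $8\%$ at $M_Z$, and to between $1\%$ and $4\%$ at the GUT scale.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Scale & $\tan\beta=10$ & $\tan\beta=50$\\ \hline\hline
$M_Z$ & \multicolumn{2}{c}{$1.08\pm0.02$}\\ \hline
$2\times10^{16}$ GeV, $M_{\rm SUSY}=3$ TeV & $0.97\pm0.03$ & $0.98\pm0.03$\\
$2\times10^{16}$ GeV, $M_{\rm SUSY}=10$ TeV & $1.01\pm0.03$ & $1.04\pm0.03$
\end{tabular}
\caption{Observed values of $R$. The errors quoted in \cite{ahs} are added in quadrature.}
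\label{tab:R}
\end{table}

A correction $\eta$ to $m_b$ relative to $m_{d,s}$ changes $R$ by about $2\eta$, so a sharper test needs the superpartner spectrum. The symmetric Higgs metric in (\ref{K}) implies $\tan^2\beta=T_u/T_d$, that is $\tan\beta\simeq m_t/m_b$. The sum rule then requires the family-dependent part of the $\tan\beta$-enhanced corrections to be small.

\subsubsection*{Quarks and charged leptons}

Full rank does not by itself guarantee a fit, because the vevs $h^d$ must describe the down quarks and the charged leptons at once. To state the converse of Result \ref{res:sum}, take positive quark masses and a CKM matrix $V$, and define
\begin{equation}
G_d={\rm diag}(m_d^2,m_s^2,m_b^2)\,,\qquad G_u=V^\dagger{\rm diag}(m_u^2,m_c^2,m_t^2)V\,,\qquad
\tan\vartheta=\left|\frac{(G_u)_{21}}{(G_u)_{31}}\right|.
\end{equation}
We also need the quantities
\begin{equation}
z_1=\frac{m_s^2m_b^2}{m_b^2\cos^2\vartheta+m_s^2\sin^2\vartheta}\,,\quad
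z_2=\frac{m_s^2m_b^2}{m_b^2\sin^2\vartheta+m_s^2\cos^2\vartheta}\,,\quad
\sigma(z)=\frac{z(T_d-z)+D_d/z}{T_d^2}\,.
\label{z}
\end{equation}

\begin{result}
\label{res:fit}
Suppose that $G_u$ and $G_d$ have no common eigenvector. Take any charged lepton masses that obey (\ref{sumrule}) and have $S_e/T_e^2$ between $\sigma(z_1)$ and $\sigma(z_2)$. Then there exist $h^u$, $h^d$ and $\kappa$ for which (\ref{masses}) reproduces exactly the nine masses, the three CKM angles and the CKM phase.
\end{result}

The proof is in Appendix \ref{app:fit}. The hypothesis on eigenvectors holds in nature, since the masses are non-degenerate and no entry of $V$ vanishes. With $m_s/m_b\simeq0.018$ and $\tan\vartheta\simeq|V_{ts}|\simeq0.04$, the interval is
\begin{equation}
3.3\times10^{-4}\lesssim S_e/T_e^2\lesssim0.14\,.
\end{equation}
The observed value is $3.4\times10^{-3}$, an order of magnitude away from either end. The sum rule is therefore the only constraint in a wide region around the data.

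\subsubsection*{Neutrinos}

The seesaw formula is $m_\nu=-M_DM_R^{-1}M_D^T$. Since $\det M_D=\kappa^3\det M_u\neq0$, any invertible $m_\nu$ is obtained from
\begin{equation}
M_R=-M_D^T\,m_\nu^{-1}M_D\,.
\label{MR}
\end{equation}
The model thus accommodates any PMNS matrix, although it does not predict one.

A generic $m_\nu$ needs entries of $M_R$ above $10^{14}$ GeV. We will see in Section \ref{sec:scales} that a lower scale is preferable. When the third column of $M_D$ is the large one, this is achieved by
\begin{equation}
(M_R)_{33}=(M_R)_{23}=0\,.
\label{texture}
\end{equation}
Such compact spectra were studied in \cite{afs}. They lie close to the texture $(m_\nu)_{ee}=(m_\nu)_{e\mu}=0$ of \cite{fgm}.

Condition (\ref{texture}) can be solved in closed form. Let ${\bf t}$ be proportional to the third column of $M_D$, and ${\bf n}$ to the cross product of its second and third columns. By (\ref{MR}), the condition is equivalent to $m_\nu{\bf n}\propto{\bf t}$. Write $m_\nu=U_\nu\,{\rm diag}(m_i)\,U_\nu^T$, with the Majorana phases included in the $m_i$. The condition becomes
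\begin{equation}
m_i=m_0\,\frac{(U_\nu^\dagger{\bf t})_i}{(U_\nu^T{\bf n})_i}\,.
\label{numass}
\end{equation}
The mixing angles and the Dirac phase can be chosen freely in $U_\nu$, and $m_0$ sets the overall scale. Only the ratio $\Delta m_{21}^2/\Delta m_{31}^2$ remains to be matched, which we do in the example below.

\subsection{An example and its parameters}
\label{sec:example}

Take $M_u$ and $M_d$ proportional to
\begin{equation}
\begin{pmatrix}0&B&1\\ A&0&X\\ 0&C&0\end{pmatrix},\qquad
\begin{array}{c|cccc}
 & A & B & C & X\\ \hline
u & 8.81\times10^{-5} & 0.01497 & 3.36\times10^{-4} & 0.2617\\
d & 0.004851 & 0.06127 & 0.00388\,\omega & 0.3065
\end{array}
\label{bench}
\end{equation}
with $\omega=e^{-i\,96.5^\circ}$. Including the two overall scales and $\kappa$, there are twelve real parameters for thirteen charged fermion observables.

Table \ref{tab:fit} compares the output with the weak-scale data of \cite{ahs}. To place the data on the sum rule we have multiplied $m_s/m_b$, $|V_{cb}|$ and $|V_{ub}|$ by a common factor $0.961$. This is the form taken by third-family running and threshold effects. The example is an illustration and is not tied to a superpartner spectrum; Result \ref{res:fit} applies to the running values at any matching scale.

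\begin{table}[ht]
\centering
\begin{tabular}{c|c|c||c|c|c}
 & Model & Target & & Model & Target\\ \hline\hline
$m_u/m_c$ & $0.00198$ & $0.00198$ & $|V_{us}|$ & $0.2250$ & $0.2251(8)$\\
$m_c/m_t$ & $0.00368$ & $0.00368$ & $|V_{cb}|$ & $0.0404$ & $0.0403(4)$\\
$m_d/m_s$ & $0.0503$ & $0.0503$ & $|V_{ub}|$ & $0.00356$ & $0.00356(8)$\\
$m_s/m_b$ & $0.0180$ & $0.0180$ & $\delta_{\rm CKM}$ & $1.142$ & $1.139(23)$\\
$m_e/m_\mu$ & $0.004747$ & $0.004747$ & $\Delta m^2_{21}/\Delta m^2_{31}$ & $0.0298$ & $0.0298(8)$\\
$m_\mu/m_\tau$ & $0.05887$ & $0.05887$ & & &
\end{tabular}
\caption{Output of the example, evaluated from the closed formulae of Appendix \ref{app:bench}.}
\label{tab:fit}
\end{table}

For the neutrinos we take the normal-ordering best fit of \cite{nufit},
\begin{equation}
\sin^2\theta_{12}=0.308\,,\quad\sin^2\theta_{23}=0.470\,,\quad\sin^2\theta_{13}=0.02215\,,\quad\delta=212^\circ\,.
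\end{equation}
We set $U_\nu=U_e\,{\rm diag}(1,e^{i\,88^\circ},1)\,U_{\rm PMNS}$, with $U_{\rm PMNS}$ in the standard parametrisation and $U_e$ as in Appendix \ref{app:bench}. The extra phase does not affect the mixing parameters, and is chosen to match the ratio of splittings. Normalising (\ref{numass}) to $\Delta m_{31}^2=2.513\times10^{-3}\,{\rm eV}^2$ gives
\begin{equation}
|m_i|=(5.16,\ 10.08,\ 50.4)\ {\rm meV}\,,\qquad\Delta m^2_{21}=7.49\times10^{-5}\,{\rm eV}^2\,.
\end{equation}
If $m_D$ is the largest entry of $M_D$, the largest entry of (\ref{MR}) is
\begin{equation}
|(M_R)_{22}|\simeq9\times10^{10}\ {\rm GeV}\left(\frac{m_D}{100\ {\rm GeV}}\right)^2.
\label{M22}
\end{equation}
We have neglected the running of the neutrino parameters.

\subsection{Proton stability}

Baryon number and lepton number are the $U(1)$s of the nodes $c$ and $\ell$. The vevs (\ref{vev}) and the Higgs fields are neutral under both. Proton decay operators of every dimension are therefore absent to all orders in perturbation theory, and so are the R-parity violating couplings. No sneutrino vev is needed. Whether instantons violate baryon number is a question for the global model.

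\subsection{Gauge couplings}

With generators normalised by $\tr\,T^aT^b=\frac12\delta^{ab}$, Equation (\ref{Y}) gives at the string scale $M_s$
\begin{equation}
\Delta\equiv\alpha_Y^{-1}-\alpha_2^{-1}-\tfrac23\alpha_3^{-1}=2\alpha_\ell^{-1}+6\alpha_r^{-1}\,.
\end{equation}
We use one-loop supersymmetric running from $M_Z$ and the inputs $(\alpha_Y^{-1},\alpha_2^{-1},\alpha_3^{-1})=(98.33,29.57,8.45)$ of \cite{dkq}. These give $\Delta(M_Z)=63.1$.

Below $v$ the beta coefficient of $\Delta$ is $11-1+2=12$, for any number of Higgs pairs. At $v$ each of the three charged massive vector multiplets adds $-4$, so $\Delta$ stops running. Hence
\begin{equation}
\alpha_\ell^{-1}+3\alpha_r^{-1}=\frac3\pi\log\frac{2\times10^{16}\ {\rm GeV}}{v}\,.
\label{couplings}
\end{equation}
We treat the node couplings as adjustable parameters of the local model, as in \cite{wij}. The three measured couplings can then be matched. However, for the values of $v$ considered below, the nodes $\ell$ and $r_j$ are more strongly coupled than $c$ and $w$. In this respect the model is weaker than that of \cite{dkq}, where all nodes have the same coupling.

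\section{Compatibility of Scales}
\label{sec:scales}

The estimates in this section are only to orders of magnitude, and none of the results above depends on them.

Equation (\ref{couplings}) bounds $v$ from above. For $\alpha_\ell=\alpha_r$ it gives $\alpha_r^{-1}\simeq2.4$ at $v=10^{12}$ GeV and $\alpha_r^{-1}\simeq1.8$ at $v=10^{13}$ GeV. The loop parameter $N\alpha_r/4\pi$ is then just below $0.1$.

The neutrino masses bound $v$ from below. A Majorana mass needs two insertions of (\ref{vev}), so we expect $M_R\lesssim v^2/M_s$. A generic seesaw would push $v$ above $10^{14}$ GeV, where $\alpha_r$ is of order one. The texture (\ref{texture}) avoids this, since (\ref{M22}) is compatible with $v\sim10^{12}$--$10^{13}$ GeV and $M_s\sim10\,v$.

The model therefore favours an intermediate string scale and a weakly suppressed instanton. In this rather narrow window, corrections to (\ref{K}) of order $v^2/M_s^2$ are at the per cent level.

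\section{Conclusions and Outlook}

Requiring three massive families without exotics selects one minimal quiver among all phases of all del Pezzo singularities. It is realised by the fourth toric phase of $dP_3$. Compared with the model of \cite{dkq} on the same singularity, the vacuum is exactly flat, there are no D3--D7 exotics, and the first family is massive at tree level. The agreement with the CKM matrix is exact rather than parametric, and the measured neutrino parameters can be accommodated. The geometry also imposes one relation among the charged fermion masses, which the data satisfy to good accuracy.

Several questions remain open:
\begin{itemize}
\item The mass hierarchies are fitted through the Higgs vevs. Explaining them requires a computation of the Higgs mass matrix, including the tuning that leaves one pair light.
\item The instantons that generate the Higgs and Majorana masses have to be exhibited in a compact geometry with the three flavour branes.
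\item We have not shown that moduli stabilisation selects this phase, with $S_3$ symmetry and the couplings required by (\ref{couplings}).
\item A computation of the soft terms would turn the sum rule into a test at the per cent level.
\end{itemize}

\appendix

\section{Classification of the Quivers}
\label{app:class}

We use three standard properties of the fractional branes $F_a$, which form an exceptional collection on the del Pezzo surface \cite{ko,bs}.

\begin{enumerate}
\item[(P1)] The vector $\gamma_a=({\rm rank}\,F_a,\deg F_a)\in\mathbb{Z}^2$ is primitive. This is clear for a sheaf on a $(-1)$-curve. For an exceptional bundle it holds because the restriction to a smooth anticanonical curve is simple. The quiver has no loops or two-cycles. With a fixed orientation of $\mathbb{Z}^2$, the net number of arrows $a\to b$ is $\det(\gamma_a,\gamma_b)$.

\item[(P2)] The $n_{ab}$ arrows $a\to b$ come either all from ${\rm Ext}^1(F_a,F_b)$ or all from ${\rm Ext}^2(F_b,F_a)$ on the surface. We give them degree $\epsilon_{ab}=0$ or $1$ accordingly. The Euler form satisfies
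\begin{equation}
\chi(F_a,F_a)=1\,,\qquad\chi(F_a,F_b)+\chi(F_b,F_a)=(2\epsilon_{ab}-1)\,n_{ab}\,.
\end{equation}
Every term of the superpotential has total degree one.

\item[(P3)] If a rational combination $x$ of the $[F_a]$ has rank zero, Riemann--Roch gives $\chi(x,x)=-c_1(x)^2$. If its degree also vanishes, the Hodge index theorem gives $\chi(x,x)\geq0$.
\end{enumerate}

\subsection*{The shape of the quiver}

Call the colour node $c$ and the weak node $w$. Reversing all arrows if necessary, the quark doublets are three arrows $c\to w$. The overall $U(1)$ acts trivially on D3--D3 fields, so we may shift the hypercharge to make $Y_w=0$ and $Y_c=1/6$.

Diagonalise $Y$ on the other nodes and label their Chan--Paton indices by $i$. Let $\gamma_i$ be the vector of the node containing $i$, and let $a_i=\det(\gamma_i,\gamma_c)$. Condition (c) forbids $(3,1)$ representations, so $a_i\geq0$.

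If $a_i>0$, the index gives $a_i$ antiquarks. If $a_i=0$, primitivity implies $\gamma_i=\pm\gamma_c$, and the index gives three colourless doublets. In both cases (c) forces $Y_i=\pm\frac12$. We call the index up-type if $Y_i=-\frac12$ and down-type if $Y_i=+\frac12$. Counting $u^c$ and $d^c$ gives
\begin{equation}
\sum_{\rm up}a_i=\sum_{\rm down}a_i=3\,.
\label{count}
\end{equation}

An index with $a_i=0$ is joined to any other index $k$ by $a_k$ arrows. By (\ref{count}) it produces three charged singlets with the indices of the opposite type. The spectrum contains only three charged singlets, so there is at most one such index.

By (d) every antiquark has a Yukawa coupling, so every index with $a_i>0$ receives arrows from $w$. A lepton Yukawa coupling is an oriented triangle, and so it needs a colourless arrow into $w$. As there are no two-cycles, this arrow must start at an index with $a_i=0$. There is thus exactly one such index. It forms a $U(1)$ node $\ell$ with $\gamma_\ell=\gamma_c$.

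The node $\ell$ accounts for all three charged singlets. There can therefore be no arrows between up-type and down-type indices with $a_i>0$. All the vectors $\gamma_i$ with $a_i>0$ are then parallel. Being primitive, they are equal, and we write $a$ for the common value of $a_i$.

By (\ref{count}) there are $6/a$ of these indices. They are distributed over some number $p$ of nodes $r_j$. Each $r_j$ sends $a$ arrows to $c$ and $a$ arrows to $\ell$. Twelve doublets enter $w$, so (b) requires $2a$ arrows $w\to r_j$.

\subsection*{The Hodge index bound}

Consider the class
\begin{equation}
x=[F_c]+[F_\ell]+[F_w]+\frac{3}{ap}\sum_{j=1}^p[F_{r_j}]\,.
\end{equation}
The determinant of its vector with $\gamma_c$ is $-3+3=0$, and with $\gamma_w$ it is $6-6=0$. Since $\gamma_c$ and $\gamma_w$ are independent, $x$ has rank and degree zero. Property (P2) gives
\begin{equation}
\chi(x,x)=3+\frac{9}{a^2p}+\frac3p\sum_{b\in\{c,\ell\}}\sum_{j=1}^p\left[2\left(\epsilon_{bw}+\epsilon_{wr_j}+\epsilon_{r_jb}\right)-3\right].
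\end{equation}
By (d) every right-handed quark and lepton has a Yukawa coupling. Each triangle $b\to w\to r_j\to b$ therefore occurs in the superpotential and has degree one. Each of the $2p$ brackets equals $-1$, and (P3) gives
\begin{equation}
0\leq\chi(x,x)=\frac{9}{a^2p}-3\,.
\end{equation}
Hence $a^2p\leq3$, so $a=1$ and $p\leq3$. This proves Result \ref{res:class}.

\section{The Superpotential}
\label{app:W}

Let $dP_3$ be $\mathbb{P}^2$ with coordinates $x_i$, blown up at the three coordinate points. Denote the hyperplane class by $\mathcal H$ and the exceptional curves by $E_j$. The line bundles
\begin{equation}
P_w=\mathcal O\,,\quad P_{r_j}=\mathcal O(\mathcal H-E_j)\,,\quad P_c=\mathcal O(\mathcal H)\,,\quad P_\ell=\mathcal O(2\mathcal H-E_1-E_2-E_3)
\end{equation}
form a full three-block exceptional collection \cite{kn}. Their degrees $0,2,2,2,3,3$ are non-decreasing and differ by at most $K^2=6$. The collection therefore generates a geometric helix \cite{nvdb}.

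The maps between these bundles are polynomials in the $x_i$:
\begin{equation}
H_{ij}=x_i:P_w\to P_{r_j}\ \ (i\neq j)\,,\qquad Q^c_j=1:P_{r_j}\to P_c\,,\qquad L^c_j=x_j:P_{r_j}\to P_\ell\,.
\end{equation}
The six paths $w\to c$ span the three monomials $x_i$. The six paths $w\to\ell$ span the three monomials $x_ix_j$. The complete set of relations is thus
\begin{equation}
H_{ij}Q^c_j=H_{ik}Q^c_k\,,\qquad H_{ij}L^c_j=H_{ji}L^c_i\,.
\end{equation}
The quiver of the cone has one further arrow for each relation. Its superpotential is the sum of these arrows multiplied by their relations \cite{af,segal}. Calling the new arrows $Q_i$ and $L_k$, we find
\begin{equation}
W=\sum_{i,j,k}\varepsilon_{ijk}\left(Q_iH_{ij}Q^c_j+L_kH_{ij}L^c_j\right).
\end{equation}
The pair $(i,j)$ determines $k$, so the sign can be absorbed into $H_{ij}$. This gives (\ref{W}). The toric weights of $Q_i$ and $L_k$ are those of $x_jx_k$ and $x_k$. Parallel arrows therefore have distinct weights, as used in Section \ref{sec:kahler}.

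\section{Reconstructing the Higgs Vevs}
\label{app:fit}

We use the nearest-neighbour bases of Branco, Lavoura and Mota \cite{blm}, whose mass matrices have zero diagonal after a permutation of columns. The additional point is that these bases form a connected family. Along this family the quark observables are constant while the lepton masses vary.

\subsection*{The quark matrices}

Let $G$ be a positive definite Hermitian matrix with $G_{23}=0$. Define
\begin{equation}
C=\sqrt{G_{33}}\,,\quad B=\frac{G_{13}}{C}\,,\quad Z=\sqrt{G_{11}-|B|^2}\,,\quad X=\frac{G_{21}}{Z}\,,\quad A=\frac{\sqrt{\det G}}{CZ}\,,
\label{factor}
\end{equation}
and consider the matrices
\begin{equation}
M=\begin{pmatrix}0&B&Z\\ A&0&X\\ 0&C&0\end{pmatrix},\qquad
\widetilde M=\begin{pmatrix}0&C&X\\ 0&0&Z\\ A&B&0\end{pmatrix}.
\label{nni}
\end{equation}
Then $MM^\dagger=G$. The $(2,2)$ entry follows from $\det G=C^2Z^2(G_{22}-|X|^2)$, and the others are immediate.

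Now consider the set
\begin{equation}
\mathcal C=\{[e]\in\mathbb{P}^2:\ \det(e,G_ue,G_de)=0\}\,.
\end{equation}
It is the zero locus of a homogeneous cubic on the complex projective plane, so it is non-empty and connected. For $[e]\in\mathcal C$, the span of $e$, $G_ue$ and $G_de$ has dimension exactly two, because there is no common eigenvector.

Choose an orthonormal basis with $e_3\propto e$ and $e_2$ orthogonal to this span. Up to phases the basis is unique and depends continuously on $[e]$. In this basis $(G_u)_{23}=(G_d)_{23}=0$. Applying (\ref{factor}) to both matrices gives $h^u$ and $h^d$. Every point of $\mathcal C$ therefore reproduces the quark masses and the CKM matrix.

\subsection*{The charged leptons}

By (\ref{identities}), the characteristic polynomial of $\widetilde M(h^d)\widetilde M(h^d)^\dagger$ is
\begin{equation}
z^3-T_dz^2+\widetilde Sz-D_d\,.
\label{charpoly}
\end{equation}
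Summing the squared $2\times2$ minors of (\ref{nni}) gives
\begin{equation}
\widetilde S=(A^2+|B|^2)(Z^2+|X|^2)+C^2(Z^2+A^2)\,.
\label{Stilde}
\end{equation}
This depends only on moduli, so it is a continuous function on $\mathcal C$. If $z$ is a root of (\ref{charpoly}), then $\widetilde S/T_d^2=\sigma(z)$. We evaluate it at two points.

Let $e_d,e_s,e_b$ be the eigenvectors of $G_d$. Let $f_1$ be the unit vector along the part of $G_ue_d$ orthogonal to $e_d$, and let $f_2$ be a unit vector orthogonal to $e_d$ and $f_1$. The components of $f_1$ along $(e_s,e_b)$ have moduli $(\sin\vartheta,\cos\vartheta)$. Those of $f_2$ have moduli $(\cos\vartheta,\sin\vartheta)$.

\begin{enumerate}
\item The point $[e_d]$ lies on $\mathcal C$, with basis $(f_1,f_2,e_d)$. In the down sector $B=0$, $C=m_d$ and $Z^2=m_b^2\cos^2\vartheta+m_s^2\sin^2\vartheta$. When $B=0$, the matrix $\widetilde M$ has $A$ as a singular value, and (\ref{factor}) gives $A^2=z_1$.

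\item The point $[f_2]$ lies on $\mathcal C$, because $f_2$, $G_uf_2$ and $G_df_2$ are all orthogonal to $e_d$. Its basis is $(f_1,e_d,f_2)$. In the down sector $X=0$, $A=m_d$ and $C^2=m_b^2\sin^2\vartheta+m_s^2\cos^2\vartheta$. When $X=0$, the matrix $\widetilde M$ has $Z$ as a singular value, and (\ref{factor}) gives $Z^2=z_2$.
\end{enumerate}

Since $\mathcal C$ is connected, $\widetilde S/T_d^2$ takes every value between $\sigma(z_1)$ and $\sigma(z_2)$. Choose a point where it equals $S_e/T_e^2$, and set $\kappa^2=T_e/T_d$. Then $M_eM_e^\dagger$ has the invariants $T_e$ and $S_e$, and by the sum rule its determinant is $D_e$. Its eigenvalues are therefore the prescribed squared masses. This proves Result \ref{res:fit}.

\section{Details of the Example}
\label{app:bench}

Take (\ref{nni}) with $Z=1$, real $A,B,X$ and complex $C$. The invariants of $M$ are
\begin{align}
T&=1+A^2+B^2+|C|^2+X^2\,,\qquad D=A^2|C|^2\,,\nonumber\\
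S&=B^2X^2+|C|^2(1+X^2)+A^2(1+B^2+|C|^2)\,.
\end{align}
For $\widetilde M$, the invariant $S$ is replaced by (\ref{Stilde}) with $C^2\to|C|^2$. The eigenvectors of $MM^\dagger$ and $\widetilde M\widetilde M^\dagger$ with eigenvalue $z$ are, respectively,
\begin{equation}
\left(1,\ \frac{X}{z-A^2-X^2},\ \frac{BC}{z-|C|^2}\right),\qquad
\left(1,\ \frac{X}{z-1},\ \frac{B\bar C}{z-A^2-B^2}\right).
\end{equation}
For the inputs (\ref{bench}) these formulae give
\begin{equation}
\begin{array}{c|l|l}
 & z & \text{eigenvector}\\ \hline
u & 5.662\times10^{-11} & (1,\,-3.82117,\,-44.576)\\
c & 1.44815\times10^{-5} & (1,\,-3.82198,\,0.35006)\\
t & 1.068697 & (1,\,0.261645,\,4.7\times10^{-6})\\ \hline
d & 9.0429\times10^{-7} & (1,\,-3.26186,\,-16.800\,\omega)\\
s & 3.56994\times10^{-4} & (1,\,-3.27427,\,0.69523\,\omega)\\
b & 1.097377 & (1,\,0.305458,\,2.166\times10^{-4}\,\omega)\\ \hline
e & 8.5419\times10^{-8} & (1,\,-0.30650,\,-0.062933\,\bar\omega)\\
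\mu & 3.79122\times10^{-3} & (1,\,-0.30767,\,17.388\,\bar\omega)\\
\tau & 1.093944 & (1,\,3.26260,\,2.181\times10^{-4}\,\bar\omega)
\end{array}
\end{equation}
Dividing these vectors by their norms gives the columns of $U_u$, $U_d$ and $U_e$. The CKM matrix is $V=U_u^\dagger U_d$, and $\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)=65.4^\circ$.

For the neutrinos we use ${\bf t}=(X_u,1,0)$ and ${\bf n}=(1,-X_u,-C_u/B_u)$. With the matrix $U_\nu$ of Section \ref{sec:example}, the components have moduli
\begin{equation}
|U_\nu^\dagger{\bf t}|=(0.4397,\,0.5606,\,0.7489)\,,\qquad|U_\nu^T{\bf n}|=(0.8567,\,0.5593,\,0.14936)\,.
\end{equation}
Equation (\ref{numass}) gives $|m_i/m_0|=(0.5133,\,1.0024,\,5.014)$. Hence $\Delta m_{21}^2/\Delta m_{31}^2=0.0298$ and $|m_0|=10.05$ meV.

\end{document}
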